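\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{eg}[thm]{Example}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\E}{{\mathcal{E}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\fn}{{\mathbb{F}}_N^+}
\newcommand{\fnk}{{\mathbb{F}}_{N^k}^+}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qfor}{\quad\text{for}\quad}
\newcommand{\rowt}{(T_1,\ldots,T_N)}
\newcommand{\perk}{\mathrm{C}^*_N(\mathrm{per}\,k)}

\begin{document}

\title[Periodic Weighted Shifts from One Projection]
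{Periodic Weighted Shift Algebras on Fock Space from One Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kribs proved that the weighted shifts of period $k$ on $N$-variable Fock
space generate a full matrix algebra over the Cuntz-Toeplitz algebra
$\E_{N^k}$, and that one shift suffices to generate it. We obtain both
statements from a single short argument, based on the projection onto the
words of length divisible by $k$. The generating shift is explicit and has
only the weights $1$ and $2$. We also show that a $k$-periodic shift with
nonnegative weights generates the algebra exactly when no weight is zero
and $k$ is its least period.
\end{abstract}
\maketitle
\tableofcontents

This paper gives a short, self-contained proof of the structure theorem
for periodic weighted shifts on Fock space. In one variable, Bunce and
Deddens \cite{BD1,BD2} identified the $\ca$-algebra of the shifts of a
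fixed period with a matrix algebra over the Toeplitz algebra. Kribs
\cite[Theorem~4.1]{K} found the version for $N$ non-commuting variables,
and Kribs and Solel \cite[Theorem~5.5]{KS} extended the matrix description
to directed graphs. The proofs in \cite{K,KS} start from the shifts and
compute their block matrices case by case, after which the full matrix
algebra must be rebuilt from products of these matrices. That one shift
suffices is a separate step, for which \cite{K} appeals to another paper.

We start instead from the creation operators $L_w$, indexed by words $w$,
and the projection $P$ onto the words of length divisible by $k$. The
products $L_wP$ are the standard generators of the matrix algebra. Every
periodic shift is a linear combination of terms $(L_xP)(L_yP)^*$, and
every $L_wP$ can be recovered from the one shift $L_i(I+P)$. This closes a
circle of three inclusions and proves both halves of the theorem together.

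The first two sections fix notation. The third contains the whole proof,
followed by a comparison with earlier work. The last section is a
supplement which determines all the generating shifts.

\section{Introduction}

Let $\fn$ be the set of words in the letters $1,\ldots,N$, including the
empty word $e$, and write $|w|$ for the length of $w$. Fock space is
$\H_N=\ell^2(\fn)$, with orthonormal basis $\{\xi_w:w\in\fn\}$. Each word
$w$ gives an isometry
\[
L_w\xi_x=\xi_{wx} \qfor x\in\fn,
\]
and we have $L_e=I$ and $L_wL_x=L_{wx}$. The {\it creation operators}
$L_1,\ldots,L_N$ generate the {\it Cuntz-Toeplitz algebra} $\E_N$. Since
$I=L_1^*L_1$, we may also write $\E_N=\ca(L_w:w\in\fn)$. Any set with $N$
elements can serve as the alphabet.

If $\fA$ is a $\ca$-algebra of operators on $\H$, we regard $\M_d(\fA)$ as
the algebra $\M_d\otimes\fA$ acting on $\bbC^d\otimes\H$.

\section{Weighted Shifts and Periodicity}

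The following definitions are those of \cite{K}.

\begin{defn}
A {\it weighted shift} is an $N$-tuple $T=\rowt$ of bounded operators on
$\H_N$ of the form
\[
T_i\xi_w=\lambda_{i,w}\,\xi_{iw} \qfor 1\le i\le N \qand w\in\fn,
\]
with weights $\lambda_{i,w}\ge 0$. It has {\it period} $k\ge1$ if
$\lambda_{i,uv}=\lambda_{i,u}$ whenever $|u|<k$ and $k$ divides $|v|$. The
entries of all shifts of period $k$ generate a $\ca$-algebra, denoted
$\perk$.
\end{defn}

\begin{note}\label{alphabet}
Fix $k$, and take the $N^k$ words of length $k$ as the alphabet for
$\fnk$. Then
\[
\fnk=\{v\in\fn : k \text{ divides } |v|\},
\]
and $\H_{N^k}$ is a subspace of $\H_N$. Let $P$ be the orthogonal
projection onto it. For $v\in\fnk$, let $S_v$ be the restriction of $L_v$
to $\H_{N^k}$. By definition,
\[
\E_{N^k}=\ca(S_v:v\in\fnk).
\]
Dividing $|w|$ by $k$ with remainder, we see that every $w\in\fn$ has
exactly one factorization $w=uv$ with $|u|<k$ and $v\in\fnk$.
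\end{note}

\section{Main Theorem}

Here is \cite[Theorem~4.1]{K}, with the generating shift made explicit.

\begin{thm}\label{main}
Let $N,k\ge1$, and let $d=1+N+\cdots+N^{k-1}$ be the number of words of
length less than $k$. Then $\perk$ is unitarily equivalent to
$\M_d(\E_{N^k})$. It is generated by the entries of the single
$k$-periodic shift
\[
G_i=L_i(I+P) \qfor 1\le i\le N.
\]
\end{thm}

We first identify the algebra generated by the operators $L_wP$.

\begin{lem}\label{model}
The algebra $\fB=\ca(L_wP:w\in\fn)$ is unitarily equivalent to
$\M_d(\E_{N^k})$.
\end{lem}

\Prf
Index the standard basis $\delta_u$ of $\bbC^d$ and the matrix units
$E_{u,u'}$ of $\M_d$ by the words of length less than $k$. By unique
factorization, $U\xi_{uv}=\delta_u\otimes\xi_v$ defines a unitary
$U:\H_N\to\bbC^d\otimes\H_{N^k}$. We have
\begin{equation}\label{column}
U(L_{uv}P)U^*=E_{u,e}\otimes S_v \qfor |u|<k \qand v\in\fnk,
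\end{equation}
since both sides send $\delta_e\otimes\xi_{v'}$ to
$\delta_u\otimes\xi_{vv'}$, and both annihilate
$\delta_{u'}\otimes\xi_{v'}$ when $u'\ne e$.

The operators on the right of (\ref{column}) generate
$\M_d\otimes\E_{N^k}$. Indeed, those with $u=e$ generate
$E_{e,e}\otimes\E_{N^k}$, and those with $v=e$ then give
\[
E_{u,u'}\otimes X=(E_{u,e}\otimes I)(E_{e,e}\otimes X)(E_{u',e}\otimes I)^*
\]
for every $X\in\E_{N^k}$.
\bx

\noindent{\bf Proof of Theorem~\ref{main}.}
By the lemma, it is enough to show that
\[
\fB\subseteq\ca(G_1,\ldots,G_N)\subseteq\perk\subseteq\fB.
\]

For the first inclusion, put $A=G_1^*G_1=I+3P$. Then
\begin{equation}\label{recover}
P=\tfrac1{12}(A^2-A) \qand L_i=G_i-\tfrac12\,G_iP,
\end{equation}
so every $L_wP$ lies in $\ca(G_1,\ldots,G_N)$.

The second inclusion holds because $G=(G_1,\ldots,G_N)$ has period $k$:
its weight $\lambda_{i,w}$ is $2$ if $k$ divides $|w|$, and is $1$
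otherwise.

For the third, let $T$ have period $k$. When $|u|<k$, the operator
$L_uPL_u^*$ is the projection onto the closed span of
$\{\xi_{uv}:v\in\fnk\}$, and on this subspace $T_i$ agrees with
$\lambda_{i,u}L_i$. These projections sum to $I$, so
\begin{equation}\label{expand}
T_i=\sum_{|u|<k}\lambda_{i,u}\,L_iL_uPL_u^*
   =\sum_{|u|<k}\lambda_{i,u}\,(L_{iu}P)(L_uP)^*,
\end{equation}
which belongs to $\fB$.
\bx

The proof never uses the block matrix of a shift, but that matrix can be
read off from (\ref{column}) and (\ref{expand}).

\begin{eg}
Let $N=k=2$, so that the algebra is $\M_3(\E_4)$, with rows and columns
indexed by $e,1,2$. Under $U$, the operators $P$, $L_1P$, $L_2P$ become
the three matrix units of the first column, and $L_{ij}P$ becomes
$E_{e,e}\otimes S_{ij}$. The generating shift is
\[
G_1\simeq
\begin{bmatrix} 0&S_{11}&S_{12}\\ 2I&0&0\\ 0&0&0 \end{bmatrix}
\qand
G_2\simeq
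\begin{bmatrix} 0&S_{21}&S_{22}\\ 0&0&0\\ 2I&0&0 \end{bmatrix}.
\]
\end{eg}

\begin{rem}
Several ingredients above come from earlier work. The unitary $U$ is, up
to notation, the one constructed in \cite[Lemmas~4.3 and~4.5]{K}. The
terms of (\ref{expand}) are multiples of the elementary shifts of
\cite[Section~5]{KS}. Robertson, Rout and Sims \cite{RRS} present the
associated graph algebras by creation operators together with projections
indexed by short paths. Building matrix units from the translates of one
projection is a standard device for crossed products; Solel uses it for
generalized Bunce-Deddens algebras in \cite[Section~3]{S}. Finally,
(\ref{recover}) is an explicit case of the fact that a shift which is
bounded below generates both the creation operators and its weight
operators \cite[Corollary~2.6]{K}, \cite[Section~2]{HS}.

The simplification comes from taking the whole family $L_wP$ as
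generators. The shortest earlier proof of the matrix description that we
know is \cite[Theorem~5.5]{KS}. Like \cite[Lemma~4.6]{K}, it computes
block entries separately for $|u|<k-1$ and $|u|=k-1$, and it leaves the
reader to check that the resulting matrices generate. That check is
written out, in the setting of an automorphism, in \cite[Lemma~2.3]{S}.
Here the two cases do not arise, because $L_{iu}P$ is a generator whatever
the length of $iu$. Nor are matrix units assembled from shifts with
specially chosen weights. That step is replaced by (\ref{recover}), which
at the same time proves the statement about a single shift, a statement
not contained in \cite[Theorem~5.5]{KS}.
\end{rem}

\section{Classification of Generating Shifts}

The proof above shows that $\perk=\ca(L_1,\ldots,L_N,P)$. We use this to
decide which shifts can take the place of $G$. Note first that a shift has
period $p$ if and only if
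\begin{equation}\label{period}
\lambda_{i,yx}=\lambda_{i,y}
\quad\text{for all $i$, all $y\in\fn$ and all $x$ with $|x|=p$.}
\end{equation}
Indeed, $y$ and $yx$ have the same initial factor $u$ in the definition of
period $p$. Conversely, (\ref{period}) lets us delete blocks of $p$
letters from the right of a word until only that factor remains.

\begin{thm}\label{generators}
Let $T=\rowt$ be a weighted shift of period $k$, and let
$\fA=\ca(T_1,\ldots,T_N)$. These conditions are equivalent:
\begin{itemize}
\item[$(i)$] $\fA=\perk$.
\item[$(ii)$] No weight of $T$ is zero, and $T$ has no period less than
$k$.
\end{itemize}
\end{thm}

\Prf
Assume $(ii)$. The operator $W_i=(T_i^*T_i)^{1/2}\in\fA$ is diagonal, with
entries $\lambda_{i,w}$. These take finitely many values, all positive, so
$\fA$ contains $W_i^{-1}$, $I$ and $L_i=T_iW_i^{-1}$. It remains to find
$P$.

Let $0<|u|<k$. We claim that $\lambda_{i,yu}\ne\lambda_{i,y}$ for some $i$
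and $y$. Otherwise, for all $i$ and $y$ and every word $x$ of length
$k-|u|$, we would have
\[
\lambda_{i,yx}=\lambda_{i,yxu}=\lambda_{i,y},
\]
the second equality because $|xu|=k$. This would make $k-|u|$ a period.
Choose $i$ and $y$ as in the claim, and put
\[
F_u=\frac{L_y^*W_iL_y-\lambda_{i,yu}I}{\lambda_{i,y}-\lambda_{i,yu}}\in\fA.
\]
Since $L_y^*W_iL_y\,\xi_w=\lambda_{i,yw}\,\xi_w$, the operator $F_u$ is
diagonal, and periodicity gives $F_u\xi_v=\xi_v$ and $F_u\xi_{uv}=0$ for
$v\in\fnk$. Hence $P=\prod_{0<|u|<k}F_u\in\fA$, where the empty product is
$I$. This proves $(i)$.

For the converse, suppose first that some $\lambda_{j,w}=0$. The closed
span of $\{\xi_{yjw}:y\in\fn\}$ is then invariant under every $T_i$ and
$T_i^*$, but not under $L_j^*$. Thus $L_j\notin\fA$, and $(i)$ fails.

Suppose next that $T$ has a period $p<k$. Fix a word $x$ of length $p$,
and define an isometry by $R\xi_w=\xi_{wx}$. By (\ref{period}), $R$
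commutes with each $T_i$, and $RT_i^*-T_i^*R$ annihilates every $\xi_w$
with $w\ne e$. Hence $R$ commutes with all of $\fA$ modulo the compact
operators. However,
\[
(RP-PR)\xi_v=\xi_{vx} \qfor v\in\fnk,
\]
so $RP-PR$ is not compact. Thus $P\notin\fA$, and again $(i)$ fails.
\bx

\begin{rem}
For $N=1$, the algebra of a single periodic shift was studied in
\cite{BD1}. Separating $u$ from $e$ by a test word $y$ is the usual way of
distinguishing states of a finite automaton \cite{M}.

The proof of \cite[Theorem~4.1]{K} quotes, from a paper we have not seen,
a sufficient condition for $(i)$: the $N^k$ paths of length $k$ from $e$
should carry distinct sequences of weights. Taken alone, this condition is
not enough. The shift $(L_1,2L_2,\ldots,NL_N)$ has period $k$ and
satisfies it for every $k$, yet has least period $1$, and so does not
generate $\perk$ when $k\ge2$. Once the weights are nonzero and the period
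is least, Theorem~\ref{generators} shows that no distinctness is needed.
The statement of \cite[Theorem~4.1]{K} is unaffected.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BD1} J. Bunce and J. Deddens,
{\it $\ca$-algebras generated by weighted shifts},
Indiana Univ. Math. J. {\bf 23} (1973), 257--271.

\bibitem{BD2} J. Bunce and J. Deddens,
{\it A family of simple $\ca$-algebras related to weighted shift operators},
J. Funct. Anal. {\bf 19} (1975), 13--24.

\bibitem{HS} L. Helmer and B. Solel,
{\it Weighted Cuntz algebras}, arXiv:2006.10372.

\bibitem{K} D. W. Kribs,
{\it Inductive limit algebras from periodic weighted shifts on Fock space},
New York J. Math. {\bf 8} (2002), 145--159. Cited from arXiv:math/0411520.

\bibitem{KS} D. W. Kribs and B. Solel,
{\it A class of limit algebras associated with directed graphs},
J. Aust. Math. Soc. {\bf 82} (2007), 345--368. Cited from arXiv:math/0411379.

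\bibitem{M} E. F. Moore,
{\it Gedanken-experiments on sequential machines},
Automata Studies, Princeton University Press, 1956, 129--153.

\bibitem{RRS} D. Robertson, J. Rout and A. Sims,
{\it KMS states on generalised Bunce-Deddens algebras and their Toeplitz
extensions}, arXiv:1501.01712.

\bibitem{S} B. Solel,
{\it Limit $\ca$-algebras associated with an automorphism},
Math. Scand. {\bf 95} (2004), 101--123. Cited from arXiv:math/0312089.

\end{thebibliography}

\end{document}
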